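\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A simpler proof of the enhanced Lieb-Robinson bounds for commuting long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemm and Wessel showed that commuting interactions with power-law decay $r^{-\alpha}$ obey a Lieb-Robinson bound (LRB) of order $t\,r^{-\alpha}$ for every $\alpha>0$.
Here, we derive their theorem in full generality from one elementary fact: the distance between the evolutions of an observable under two commuting Hamiltonians never exceeds its first-order approximation in time.
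Locality is then needed only at time zero, and no information on the evolved observable is used.
We also give short algebraic proofs of their two applications to gapped ground states, with stronger conclusions.
Connected correlations vanish exactly beyond a finite distance, and the local perturbations perturb locally (LPPL) principle holds with a better dependence on the gap.
\end{abstract}

\section{Introduction}

Lieb-Robinson bounds (LRBs)~\cite{LR} quantify how fast a local disturbance spreads through a quantum spin system.
They are the standard route to the infinite-volume dynamics~\cite{NSY}, to clustering in gapped ground states~\cite{HK,NS} and to limits on the creation of entanglement~\cite{BHV}.

On a finite set of sites $\Lambda$, an interaction $\Psi$ determines a Hamiltonian and a Heisenberg dynamics,
\begin{equation}\label{eq:dynamics}
  H_\Lambda:=\sum_{Z\subset\Lambda}\Psi(Z),
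  \qquad
  \tau^\Lambda_t(A):=\e^{\I tH_\Lambda}A\,\e^{-\I tH_\Lambda},
\end{equation}
where $\Psi(Z)$ acts on the spins in $Z$.
For an observable $A$ supported in $X$, an LRB takes one of two forms.
\begin{enumerate}[label=(\alph*)]
  \item The \textbf{commutator version} bounds $\norm{[\tau^\Lambda_t(A),B]}$ for $B$ supported in a distant set~$Y$.
  \item The \textbf{operator localization version} bounds the error made when all spins at distance more than $r$ from $X$ are traced out of $\tau^\Lambda_t(A)$.
\end{enumerate}

\subsection{Enhanced Lieb-Robinson bounds and their proofs}

For general pair interactions of strength $r^{-\alpha}$ in $D$ dimensions, the threshold for a linear light cone is $\alpha=2D+1$, and the proofs are involved~\cite{KS,Tran}.
Lemm and Wessel~\cite{LW} found that much more is true if the terms $\Psi(Z)$ commute with each other.
The commutator is then of order $\abs{t}\,r^{-\alpha}$ for all $\alpha>0$, and the localization error is of order $\abs{t}\,r^{D-\alpha}$ for $\alpha>D$.
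This is their main result, which we restate as Theorem~\ref{thm:long}.

Their proof is already short.
It compares the dynamics in two volumes in two steps.
\begin{enumerate}[label=(\roman*)]
  \item \emph{Reduction.}
  In each volume, the evolution of $A$ is shown to depend only on the terms that meet $X$ \cite[Lemma~8]{LW}; see also~\cite{PHKM}.
  This introduces two auxiliary dynamics, which depend on $X$.
  \item \emph{Interpolation.}
  A Duhamel formula connects the two auxiliary dynamics, and its integrand is estimated term by term \cite[Theorem~9]{LW}.
\end{enumerate}
The closest other argument we know is due to Richerme et al.\ \cite[Supplementary Information]{Richerme}, who bound correlations after a quench for commuting pair interactions on a chain.
They also begin with~(i), then split the reduced Hamiltonian into a near and a far part and integrate the evolution under the far part.

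We show that the reduction, on which both arguments are built, can be omitted.
Let $K:=H_\Lambda-H_{\Lambda\setminus Y}$, and let $J(X,Y)$ be the sum of the norms of the terms that meet both $X$ and $Y$.
Then
\begin{equation}\label{eq:oneline}
  \norm[\big]{\tau^\Lambda_t(A)-\tau^{\Lambda\setminus Y}_t(A)}
  =\norm[\big]{\e^{\I tK}A\,\e^{-\I tK}-A}
  \le\abs{t}\,\norm[\big]{[K,A]}
  \le2\,\abs{t}\,\norm{A}\,J(X,Y).
\end{equation}
This line replaces both (i) and (ii).
It uses a single commutation relation, $[H_\Lambda,H_{\Lambda\setminus Y}]=0$.
Its first two steps hold for every operator $A$, local or not, and supports enter only in the last step, where nothing is evolved in time.

The underlying inequality, Lemma~\ref{lem:compare}, is classical.
It is the estimate for commuting contraction semigroups from Yosida's proof of the Hille-Yosida theorem, see \cite[Section~1.3]{Pazy}, and its proof takes three sentences.
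Our contribution is to notice that it can be applied to the local Hamiltonians as they stand.
The routine passage from~\eqref{eq:oneline} to the two versions of the LRB follows~\cite{LW}.
We include it in full, so that no outside result is needed.

\subsection{Further results}

In~\cite{LW}, the LRB is applied to ground states with a spectral gap $g$.
Decay of correlations is obtained with the Gaussian filter of Hastings and Koma~\cite{HK}.
The local perturbations perturb locally (LPPL) principle is obtained from an LRB for perturbed dynamics~\cite{CMTW} and the subharmonicity method of Wang and Hazzard~\cite{WH}.
We prove both statements without using the dynamics, and both become stronger.
\begin{enumerate}[label=(\roman*)]
  \item Connected correlations between $X$ and $Y$ are \emph{exactly zero} as soon as $4J(X,Y)<g$ (Theorem~\ref{thm:corr}).
  The earlier bound was of order $g^{-1}r^{-\alpha}\ln(1+r)$ for small $g$.
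  \item The LPPL bound is of order $g^{-2}r^{-\alpha}$ (Theorem~\ref{thm:lppl}).
  The earlier bound was of order $g^{-3}r^{-\alpha}$ for small $g$.
\end{enumerate}
For recent work on LPPL with non-commuting long-range interactions, see~\cite{CMS,TW}.

\section{Mathematical setup}

Let $(\Gamma,d)$ be a finite or infinite graph with its graph distance.
We only use that $d$ is an integer-valued metric with finite balls.
We write $X\Subset\Gamma$ for finite subsets and put $X_r:=\{y\in\Gamma: d(y,X)\le r\}$.
For $\kappa>0$ and an integer $D\ge1$, the graph is called \emph{$(\kappa,D)$-regular} or \emph{$(\kappa,D)$-surface-regular} if, respectively,
\[
  \abs{\{y: d(x,y)\le n\}}\le(1+\kappa)\,n^D
  \qquad\text{or}\qquad
  \abs{\{y: d(x,y)=n\}}\le\kappa\,n^{D-1}
\]
for all $x\in\Gamma$ and all integers $n\ge1$.

For $X\Subset\Gamma$, let $\alg_X$ be the algebra of operators on $\bigotimes_{x\in X}\mathbb{C}^q$, embedded in larger algebras by tensoring with the identity.
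The norm completion of their union is $\alg_\Gamma$.
The normalized partial trace over the sites outside $X$ extends by continuity to a linear map $\E_X\colon\alg_\Gamma\to\alg_X$, which has norm one and fixes every element of $\alg_X$.

An \emph{interaction} assigns a self-adjoint $\Psi(Z)\in\alg_Z$ to each $Z\Subset\Gamma$.
It is \emph{commuting} if $[\Psi(Z),\Psi(Z')]=0$ for all $Z$ and $Z'$.
For $\Lambda\Subset\Gamma$ the dynamics is given by~\eqref{eq:dynamics}.
For infinite $\Gamma$ we set $\tau^\Gamma_t(A):=\lim_{\Lambda\nearrow\Gamma}\tau^\Lambda_t(A)$, and we will prove that this norm limit exists wherever we use it.

The direct coupling between two disjoint sets $X,Y\subset\Gamma$ is
\[
  J(X,Y):=\sum_{\substack{Z\Subset\Gamma:\\ Z\cap X\ne\emptyset,\ Z\cap Y\ne\emptyset}}\norm{\Psi(Z)}.
\]
For a non-increasing function $F\colon[0,\infty)\to(0,\infty)$ we define
\[
  \norm{\Psi}_F:=\sup_{x\ne y}\ \sum_{Z\ni x,y}\frac{\norm{\Psi(Z)}}{F(d(x,y))}.
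\]
Every set that meets $X$ and $Y$ contains some $x\in X$ and some $y\in Y$, so
\begin{equation}\label{eq:J}
  J(X,Y)\le\norm{\Psi}_F\sum_{x\in X}\sum_{y\in Y}F(d(x,y)).
\end{equation}
In~\cite{LW} the supremum also includes $x=y$.
That can only increase $\norm{\Psi}_F$, so all our upper bounds hold with their norm as well.

\section{Lieb-Robinson bounds for commuting interactions}

Throughout this section, $\Psi$ is a commuting interaction on $\Gamma$, the sets $X,Y\Subset\Gamma$ are non-empty and disjoint, $A\in\alg_X$, $B\in\alg_Y$, $t\in\mathbb{R}$ and $r\ge0$.
We first state the bounds for each type of decay and then prove them together.

\subsection{Finite-range and short-range interactions}

Let $F_{b,p}(r):=\e^{-br^p}$ for $b>0$ and $p\in(0,1]$.

\begin{theorem}[{\cite[Theorems 3 and 4]{LW}}]\label{thm:short}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $\Psi(Z)=0$ whenever $\operatorname{diam}Z>R$, then $\tau^\Gamma_t(A)=\tau^{X_R}_t(A)\in\alg_{X_R}$.
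  In particular, $[\tau^\Gamma_t(A),B]=0$ for $d(X,Y)>R$.
  \item Let $\Gamma$ be $(\kappa,D)$-regular, $\norm{\Psi}_{F_{b,p}}<\infty$ and $0<b'<b$.
  Then $\tau^\Gamma_t(A)$ exists and, with $C:=4(1+\kappa)\sum_{n\ge1}n^D\e^{-(b-b')n^p}$,
  \begin{align*}
    \norm[\big]{[\tau^\Gamma_t(A),B]}
    &\le C\,\norm{\Psi}_{F_{b,p}}\norm{A}\,\norm{B}\min\{\abs{X},\abs{Y}\}\,\abs{t}\,F_{b',p}(d(X,Y)),\\
    \norm[\big]{\tau^\Gamma_t(A)-\E_{X_r}(\tau^\Gamma_t(A))}
    &\le C\,\norm{\Psi}_{F_{b,p}}\norm{A}\,\abs{X}\,\abs{t}\,F_{b',p}(r).
  \end{align*}
\end{enumerate}
\end{theorem}

\subsection{Long-range interactions}

The main theorem concerns the decay function $F_\alpha(r):=(1+r)^{-\alpha}$.

\begin{theorem}[{\cite[Theorems 5 and 6]{LW}}]\label{thm:long}
Let $\alpha>0$ and $\norm{\Psi}_{F_\alpha}<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $\Gamma$ is finite, then
  \begin{equation}\label{eq:long1}
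    \norm[\big]{[\tau^\Gamma_t(A),B]}
    \le4\,\norm{\Psi}_{F_\alpha}\norm{A}\,\norm{B}\,\abs{X}\,\abs{Y}\,\abs{t}\,F_\alpha(d(X,Y)).
  \end{equation}
  \item Let $\Gamma$ be $(\kappa,D)$-surface-regular, finite or infinite, and let $\alpha>D$.
  Then $\tau^\Gamma_t(A)$ exists, \eqref{eq:long1} holds and, with $C:=4\kappa\,(1+\frac{1}{\alpha-D})$,
  \begin{gather}
    \norm[\big]{[\tau^\Gamma_t(A),B]}
    \le C\,\norm{\Psi}_{F_\alpha}\norm{A}\,\norm{B}\min\{\abs{X},\abs{Y}\}\,\abs{t}\,F_{\alpha-D}(d(X,Y)),\label{eq:long2}\\
    \norm[\big]{\tau^\Gamma_t(A)-\E_{X_r}(\tau^\Gamma_t(A))}
    \le C\,\norm{\Psi}_{F_\alpha}\norm{A}\,\abs{X}\,\abs{t}\,F_{\alpha-D}(r).\label{eq:long3}
  \end{gather}
\end{enumerate}
\end{theorem}

\subsection{Proof of the Lieb-Robinson bounds}

The only dynamical estimate is the following case of Yosida's inequality.

\begin{lemma}\label{lem:compare}
If $H$ and $H'$ are commuting self-adjoint matrices, then for every matrix~$O$
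\[
  \norm[\big]{\e^{\I tH}O\,\e^{-\I tH}-\e^{\I tH'}O\,\e^{-\I tH'}}\le\abs{t}\,\norm[\big]{[H-H',O]}.
\]
\end{lemma}

\begin{proof}
With $K:=H-H'$ we have $\e^{\I tH}=\e^{\I tH'}\e^{\I tK}$, so by unitary invariance the left-hand side equals $\norm{\e^{\I tK}O\,\e^{-\I tK}-O}$.
The curve $s\mapsto\e^{\I sK}O\,\e^{-\I sK}$ has derivative $\I\,\e^{\I sK}[K,O]\,\e^{-\I sK}$ and thus constant speed $\norm{[K,O]}$.
Its displacement is at most its length.
\end{proof}

Let $X\subset\Lambda'\subset\Lambda\Subset\Gamma$.
The difference $H_\Lambda-H_{\Lambda'}$ consists of terms that meet $\Lambda\setminus\Lambda'$, and such a term commutes with $A$ unless it also meets $X$.
Hence the lemma gives
\begin{equation}\label{eq:key}
  \norm[\big]{\tau^\Lambda_t(A)-\tau^{\Lambda'}_t(A)}
  \le\abs{t}\,\norm[\big]{[H_\Lambda-H_{\Lambda'},A]}
  \le2\,\abs{t}\,\norm{A}\,J(X,\Lambda\setminus\Lambda').
\end{equation}
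This contains the existence of the dynamics and both versions of the LRB.

\begin{corollary}\label{cor:general}
Assume $J(X,\Gamma\setminus X)<\infty$, which is automatic for finite $\Gamma$.
Then $\tau^\Gamma_t(A)$ exists and
\begin{align}
  \norm[\big]{[\tau^\Gamma_t(A),B]}&\le4\,\norm{A}\,\norm{B}\,\abs{t}\,J(X,Y),\label{eq:gen1}\\
  \norm[\big]{\tau^\Gamma_t(A)-\E_{X_r}(\tau^\Gamma_t(A))}&\le4\,\norm{A}\,\abs{t}\,J(X,\Gamma\setminus X_r).\label{eq:gen2}
\end{align}
\end{corollary}

\begin{proof}
The quantity $J(X,\Gamma\setminus\Lambda')$ is the tail, over $Z\not\subset\Lambda'$, of the convergent series $J(X,\Gamma\setminus X)$.
It tends to zero as $\Lambda'\nearrow\Gamma$, so $\tau^\Lambda_t(A)$ is Cauchy in $\Lambda$ by~\eqref{eq:key}.

Now let $\Lambda\supset X_r\cup Y$.
The map $[\,\cdot\,,B]$ has norm at most $2\norm{B}$ and annihilates $\tau^{\Lambda\setminus Y}_t(A)\in\alg_{\Lambda\setminus Y}$.
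The map $\mathrm{id}-\E_{X_r}$ has norm at most $2$ and annihilates $\tau^{X_r}_t(A)\in\alg_{X_r}$.
Apply these maps to the difference in~\eqref{eq:key}, with $\Lambda'=\Lambda\setminus Y$ and $\Lambda'=X_r$ respectively, and let $\Lambda\nearrow\Gamma$.
\end{proof}

The existence statement is included only to keep the proof self-contained.
Dynamics generated by commuting local Hamiltonians were already studied by Sakai~\cite{Sakai}, and the Cauchy argument is indicated in~\cite{LW}.
It remains to insert the decay functions.

\begin{proof}[Proof of Theorems~\ref{thm:short} and~\ref{thm:long}]
For range $R$ we have $J(X,\Gamma\setminus X_R)=0$, so Theorem~\ref{thm:short}(a) is~\eqref{eq:key} with $\Lambda'=X_R$.
For the other statements, put
\[
  T_F(r):=\sup_{x\in\Gamma}\ \sum_{y\ne x:\ d(x,y)\ge r}F(d(x,y)).
\]
By~\eqref{eq:J},
\begin{align*}
  J(X,Y)&\le\norm{\Psi}_F\,\abs{X}\,\abs{Y}\,F(d(X,Y)),\\
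  J(X,Y)&\le\norm{\Psi}_F\min\{\abs{X},\abs{Y}\}\,T_F(d(X,Y)),\\
  J(X,\Gamma\setminus X_r)&\le\norm{\Psi}_F\,\abs{X}\,T_F(r).
\end{align*}
On a surface-regular graph with $\alpha>D$, we sum over spheres and bound all terms but the first by an integral:
\[
  T_{F_\alpha}(r)\le\kappa\sum_{n\ge r}(1+n)^{D-1-\alpha}
  \le\kappa\,\Bigl(1+\frac1{\alpha-D}\Bigr)F_{\alpha-D}(r).
\]
On a regular graph, the factorization $F_{b,p}=F_{b',p}\,F_{b-b',p}$ gives
\[
  T_{F_{b,p}}(r)\le(1+\kappa)\,F_{b',p}(r)\sum_{n\ge1}n^D\e^{-(b-b')n^p}.
\]
In both cases the choice $r=0$ shows $J(X,\Gamma\setminus X)<\infty$.
Thus Corollary~\ref{cor:general} applies, as it does on every finite graph, and the three bounds on $J$ yield all the stated inequalities.
\end{proof}

\subsection{Sharpness of the Lieb-Robinson bounds}

Sharpness is shown in \cite[Section~3.5]{LW} with an Ising interaction.
We use the same interaction, with a choice of $B$ that reduces the computation to an operator identity.
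Let $q=2$ and let $\sigma^1,\sigma^3$ be Pauli matrices.
Put
\[
  H:=\sum_{x\in X}\sum_{y\in Y}F_\alpha(d(x,y))\,\sigma^3_x\sigma^3_y,
  \qquad
  A:=\prod_{x\in X}\sigma^1_x,
  \qquad
  B:=\prod_{y\in Y}\sigma^1_y.
\]
This pair interaction has $\norm{\Psi}_{F_\alpha}=1$, equality holds in~\eqref{eq:J}, and $J:=J(X,Y)$ is the eigenvalue of $H$ on the all-up state.
The commuting unitaries $A$ and $B$ both anticommute with $H$.
Therefore $\tau^\Gamma_t(A)=\e^{2\I tH}A$ and
\[
  [\tau^\Gamma_t(A),B]=2\I\sin(2tH)\,AB,
  \qquad\text{so}\qquad
  \norm[\big]{[\tau^\Gamma_t(A),B]}\ge2\,\abs{\sin(2tJ)}.
\]
For small $tJ$ this matches~\eqref{eq:gen1}, including the constant $4$.
If $X$ and $Y$ are single sites, it matches~\eqref{eq:long1}.

On $\mathbb{Z}^D$, take $X=\{0\}$ and $Y=\{y: r<d(0,y)\le2r\}$ with an integer $r\ge1$.
Then $J\ge\abs{Y}\,F_\alpha(2r)\ge c\,F_{\alpha-D}(r)$, where $c>0$ depends only on $D$ and $\alpha$.
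Moreover, $B$ commutes with $\alg_{X_r}$, so the left-hand side of~\eqref{eq:long3} is at least half the norm of the commutator.
Hence the exponent $\alpha-D$ in~\eqref{eq:long2} and~\eqref{eq:long3} cannot be increased.

\section{Applications to gapped ground states}

From now on, $\Psi$ is a commuting interaction on a finite graph $\Lambda$, $H:=H_\Lambda$, and $X,Y\subset\Lambda$ are non-empty and disjoint.
We state the results in terms of $J(X,Y)$, so that any of the bounds on $J(X,Y)$ above can be inserted.

\subsection{Decay of correlations}

\begin{theorem}[Exact clustering]\label{thm:corr}
Let $E_0$ be the lowest eigenvalue of $H$ and $P$ its spectral projection, of any rank.
Assume that all other eigenvalues are at least $E_0+g$, where $g>0$.
Then, for all $A\in\alg_X$ and $B\in\alg_Y$,
\[
  PABP=PAPBP\qquad\text{if }\ 4J(X,Y)<g.
\]
Without this condition, $\norm{PABP-PAPBP}\le4\,\norm{A}\,\norm{B}\,J(X,Y)/g$.
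\end{theorem}

To compare with \cite[Theorem~11]{LW}, let $\rho=P\rho P$ be a density matrix and apply the theorem to both orderings of $A$ and $B$.
This gives
\begin{multline*}
  \abs[\Big]{\Tr(\rho AB)-\tfrac12\bigl(\Tr(\rho APB)+\Tr(\rho BPA)\bigr)}\\
  \le\frac4g\,\norm{\Psi}_{F_\alpha}\norm{A}\,\norm{B}\,\abs{X}\,\abs{Y}\,F_\alpha(d(X,Y)),
\end{multline*}
with no logarithmic correction.
The left-hand side is zero once $(1+d(X,Y))^\alpha$ exceeds $4\,\norm{\Psi}_{F_\alpha}\abs{X}\,\abs{Y}/g$.

\subsection{Local perturbations perturb locally}

\begin{theorem}[LPPL]\label{thm:lppl}
Let $V\in\alg_X$ be self-adjoint.
Suppose that, for each $\lambda\in[0,1]$, the lowest eigenvalue of $H+\lambda V$ is simple, with spectral projection $P_\lambda$, and lies at least $g>0$ below the rest of the spectrum.
Then, for all $B\in\alg_Y$,
\[
  \abs[\big]{\Tr(P_1B)-\Tr(P_0B)}\le\frac{4}{g^2}\,\norm{V}\,\norm{B}\,J(X,Y).
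\]
\end{theorem}

The perturbation $V$ need not commute with $H$.
For power-law decay and disjoint $X$ and $Y$, this is the bound of \cite[Theorem~13]{LW} with the factor $32\,(\norm{V}+\norm{V}^2)(g+2)/g^3$ replaced by the smaller factor $4\,\norm{V}/g^2$.

\section{Proofs of the applications}

Abbreviate $J:=J(X,Y)$ and write $H=M+N+W$.
Here $M$ collects the terms that meet $X$ but not $Y$, $N$ those that do not meet $X$, and $W$ those that meet both sets.
These three operators commute with each other, and
\begin{equation}\label{eq:split}
  [N,\alg_X]=0,\qquad[M,\alg_Y]=0,\qquad\norm{W}\le J.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:corr}}

If $4J\ge g$, the claim follows from $\norm{PA(1-P)BP}\le\norm{A}\,\norm{B}$.
So let $4J<g$.
Choose a joint orthonormal eigenbasis of $M$, $N$ and $W$, with eigenvalues $\mu_l$, $\nu_l$, $w_l$ and energies $\varepsilon_l=\mu_l+\nu_l+w_l$.
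Fix indices $j,k$ with $\varepsilon_j=\varepsilon_k=E_0$.
We must show $(AB)_{jk}=(APB)_{jk}$.

The intermediate states that contribute to $(AB)_{jk}$ and to $(BA)_{jk}$ form the sets
\[
  S:=\{l: A_{jl}B_{lk}\ne0\}
  \qquad\text{and}\qquad
  S':=\{m: B_{jm}A_{mk}\ne0\}.
\]
By~\eqref{eq:split}, $A$ preserves the eigenvalue of $N$ and $B$ preserves that of $M$.
Hence
\begin{equation}\label{eq:energies}
  \varepsilon_l=\mu_k+\nu_j+w_l\quad(l\in S),
  \qquad
  \varepsilon_m=\mu_j+\nu_k+w_m\quad(m\in S').
\end{equation}
If $S$ contains only ground states, we are done.
Otherwise, pick $l\in S$ with $\varepsilon_l\ge E_0+g$.
By~\eqref{eq:energies}, the energies in $S$ differ by at most $2J<g$.
So $S$ contains no ground state, and $(APB)_{jk}=0$.
Furthermore, any $m\in S'$ would satisfy
\[
  2E_0+g\le\varepsilon_l+\varepsilon_m=2E_0+w_l+w_m-w_j-w_k\le2E_0+4J,
\]
which is impossible.
Thus $S'$ is empty, and $(AB)_{jk}=(BA)_{jk}=0$ as well.
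\qed

\subsection{Proof of Theorem~\ref{thm:lppl}}

Fix $\lambda$, and let $\psi$ be a normalized ground state of $H(\lambda):=H+\lambda V$, with energy $E(\lambda)$.
Let $G$ be the inverse of $H(\lambda)-E(\lambda)$ on $\psi^\perp$, extended by $G\psi=0$, so that $\norm{G}\le1/g$.
Since the eigenvalue is simple, $E(\lambda)$ and $P_\lambda$ are smooth in $\lambda$.
Differentiating $(H(\lambda)-E(\lambda))P_\lambda=0$ and $P_\lambda^2=P_\lambda$ gives the usual formula $P_\lambda'=-GVP_\lambda-P_\lambda VG$.
Therefore
\begin{equation}\label{eq:response}
  \frac{\mathrm{d}}{\mathrm{d}\lambda}\Tr(P_\lambda B)
  =-\langle\psi,BGV\psi\rangle-\overline{\langle\psi,B^*GV\psi\rangle}.
\end{equation}

The operator $N$ commutes with $H$ and $V$, hence with $H(\lambda)$ and $G$.
As the ground state is unique, $\psi$ lies in an eigenspace of $N$, and $\phi:=G^2V\psi$ lies in the same eigenspace.
Thus $\langle\psi,[B,N]\phi\rangle=0$.
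Since $B$ also commutes with $M+\lambda V$,
\[
  \langle\psi,BGV\psi\rangle
  =\langle\psi,B\,(H(\lambda)-E(\lambda))\,\phi\rangle
  =\langle\psi,[B,H(\lambda)]\,\phi\rangle
  =\langle\psi,[B,W]\,\phi\rangle.
\]
The modulus of the last expression is at most $2\,\norm{B}\,J\,\norm{V}/g^2$, and the same holds with $B^*$ in place of $B$.
Integrating~\eqref{eq:response} over $[0,1]$ finishes the proof.
\qed

\section{Conclusions}

The enhanced LRBs of Lemm and Wessel follow from the fact that the Hamiltonians of nested volumes commute.
This reduces the comparison of two dynamics at any time to one commutator at time zero.
It also explains why the bounds are linear in $t$ and why they involve only the direct coupling $J(X,Y)$.
The same coupling controls gapped ground states, where conservation laws take the place of the LRB.

Theorem~\ref{thm:corr} relies on exact commutativity.
It is natural to ask how fast correlations decay beyond the distance at which $4J(X,Y)=g$ when the terms commute only approximately.

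\end{document}
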